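\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainproblem}{Main Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cAP}{\mathcal{AP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Algebraic periods by blowing up sinks]{Finite sets of algebraic periods
are realized by blowing up sinks of an explicit torus map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic periods of a self-map $f$ are the numbers $n$ that occur with a
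non-zero coefficient in the expansion $L(f^m)=\sum_{n\mid m}n\,a_n(f)$ of its
Lefschetz numbers. Graff, Marzantowicz, Michalak and Myszkowski proved that
every finite set of natural numbers is the set of algebraic periods of a
Morse--Smale diffeomorphism, both on an orientable and on a non-orientable
closed surface, and that the diffeomorphism can reverse orientation exactly when
the set consists of even numbers.

We give a short elementary proof. The non-orientable examples arise by blowing
up sinks of the torus map
$(x,y)\mapsto(x+2y-\frac13\sin x,\;y-\frac23\sin y)$, and the orientable ones
are their two lifts to the orientation cover. The Morse--Smale property is
checked directly, with no isotopy or perturbation, and the examples are
real-analytic.
\end{abstract}
\maketitle

\section{Introduction}

Let $f\colon M\to M$ be a continuous map of a compact manifold. By M\"obius
inversion, the Lefschetz numbers of its iterations have a unique expansion
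\begin{equation}\label{eq:expansion}
L(f^m)=\sum_{n\mid m}n\,a_n(f),\qquad m\in\NN=\{1,2,\dots\}.
\end{equation}
The coefficients $a_n(f)$ are homotopy invariants, and they are integers
\cite{Dold}. One may think of $a_n(f)$ as a signed count of the orbits of period
$n$ (see \cite{JM} for an exposition).

\begin{definition}
The \emph{algebraic periods} of $f$ are the elements of
$\cAP(f)=\{n\in\NN : a_n(f)\neq0\}$.
\end{definition}

A $C^1$ diffeomorphism is \emph{Morse--Smale} if its non-wandering set consists
of finitely many hyperbolic periodic points, whose stable and unstable manifolds
meet transversally. Such a map has finitely many algebraic periods, which raises
the following question.

\begin{mainproblem}
Which finite subsets of $\NN$ have the form $\cAP(f)$ for a Morse--Smale
diffeomorphism $f$ of a closed surface?
\end{mainproblem}

Llibre and Sirvent posed a version of this problem for odd periods (see
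\cite{LS}). It was solved by Graff, Marzantowicz, Michalak and Myszkowski
\cite[Theorem 1.3]{GMMM}. We state their theorem with the genera that our proof
gives. Here $S_g$ and $N_g$ are the closed connected orientable and
non-orientable surfaces of genus $g$.

\begin{theorem}\label{thm:main}
Let $\cA\subset\NN$ be finite, possibly empty, and put $s=\sum_{n\in\cA}n$.
Then $\cA$ is the set of algebraic periods of a Morse--Smale diffeomorphism of
$N_{s+2}$, and of an orientation-preserving one of $S_{s+1}$. It is the set of
algebraic periods of an orientation-reversing Morse--Smale diffeomorphism of
some closed orientable surface if and only if $\cA\subset2\NN$, and then the
surface can be taken to be $S_{s+1}$.
\end{theorem}

The proof in \cite{GMMM} glues a homeomorphism from periodic pieces and computes
its action on homology, separately in each of the three cases. The Morse--Smale
diffeomorphism is then supplied by da Rocha's theorem \cite{Rocha} on isotopy
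classes of algebraically finite type. The restriction $\cA\subset2\NN$ is
obtained from Shub's theorem \cite{Shub}, that the eigenvalues on homology are
roots of unity, by pairing cyclotomic factors. The later paper \cite{GMM}
realizes sequences $(a_n)$ through symplectic matrices, but this yields
homeomorphisms that need not be isotopic to Morse--Smale diffeomorphisms.

In this work we write the diffeomorphism down. We start from a map of the torus
with sinks of all the required periods and with all $a_n$ equal to zero. Blowing
up an orbit of sinks of period $n$ creates one orbit of saddles, so it lowers
$a_n$ by one and changes no other coefficient. Transversality holds because
unstable curves have positive slope and stable curves have negative slope. Both
orientable cases then follow by passing to the orientation cover, and the
restriction $\cA\subset2\NN$ follows by comparing two traces. Apart from the
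basic topology of surfaces, we use only the stable manifold theorem and the
Lefschetz--Hopf formula.

Several ingredients come from earlier work. Permuting cross-caps cyclically, on
levels that rotate at different speeds, is an idea of \cite{GMMM}. Our torus map
is a variant of the well-known example in which a gradient map is followed by a
Dehn twist (see \cite[Section 2]{GPS}), and the slope argument is the usual cone
argument for twist maps. Lifting a diffeomorphism to a blow-up is classical (see
\cite{Stark}). The restriction $\cA\subset2\NN$ is attributed in \cite{GMMM} to
Myszkowski's thesis and to the work of Blanchard and Franks \cite{BF}; our proof
of it starts from the same identity for the intersection form as the one in
\cite{GMMM}.

Sections \ref{sec:torus} and \ref{sec:proof} contain the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:final} is a supplement, which shows
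that the method also matches or improves the genera and the count of mapping
classes given in \cite{GMMM}.

\section{Description of the torus map and of its blow-ups}\label{sec:torus}

We first recall the two standard facts that we need (see \cite{KH}). By the
stable manifold theorem, the local stable and unstable manifolds of a saddle are
$C^1$ curves tangent to the contracting and the expanding eigenline. By the
Lefschetz--Hopf formula, if all fixed points of $f^m$ are hyperbolic, then
\begin{equation}\label{eq:LH}
L(f^m)=\sum_{f^m(p)=p}\sgn\det\bigl(I-Df^m(p)\bigr).
\end{equation}

Below, \emph{period} means minimal period, and a \emph{node} is a sink or a
source. The \emph{basin} of a sink is its stable manifold, and that of a source
is its unstable manifold. Basins are open, and their non-periodic points are
wandering. We call a Morse--Smale diffeomorphism of a surface \emph{positive} if
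both eigenvalues of $Df^n(p)$ are positive whenever $p$ has period $n$. In this
case each node contributes $1$ to \eqref{eq:LH} and each saddle contributes
$-1$. Comparison with \eqref{eq:expansion} gives
\begin{equation}\label{eq:count}
\begin{split}
a_n(f)={}&\#\{\text{orbits of nodes of period }n\}\\
&-\#\{\text{orbits of saddles of period }n\}.
\end{split}
\end{equation}

The \emph{blow-up} of a surface at a finite set $Z$ replaces each $z\in Z$ by
the circle $E_z$ of tangent lines at $z$. Its projection $\rho$ to the original
surface is a diffeomorphism off these circles, and near $E_z$ it is modelled on
\[
\{(w,\ell)\in\RR^2\times\RR P^1 : w\in\ell\}\longrightarrow\RR^2,
\qquad (w,\ell)\mapsto w .
\]
The model is a M\"obius band, so each point of $Z$ adds one cross-cap.

\begin{lemma}\label{lem:blowup}
A $C^\infty$ (or analytic) diffeomorphism $h$ with $h(Z)=Z$ lifts to a
$C^\infty$ (or analytic) diffeomorphism $f$ of the blow-up, which acts on $E_z$
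by $Dh(z)$. Moreover:
\begin{itemize}
\item[(a)] If $h(z)=z$, if $Dh(z)$ has real eigenvalues $\lambda\ne\mu$, and if
$\ell\in E_z$ is the eigenline of $\lambda$, then $Df(\ell)$ has eigenvalues
$\lambda$ and $\mu/\lambda$, the latter in the direction of $E_z$.
\item[(b)] A short $C^1$ curve crossing $E_z$ transversally at $\ell$ is mapped
by $\rho$ to a $C^1$ curve tangent to $\ell$ at $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell\in E_z$. Take coordinates centred at $z$ and at $h(z)$, with $\ell$ as
the first axis at $z$. Near $\ell$ the blow-up has the chart
$(u,t)\mapsto((u,ut),[1:t])$. We have $h(u,ut)=u\,G(u,t)$, where $G$ is
$C^\infty$ (or analytic) and $G(0,t)=Dh(z)(1,t)\neq0$. Hence $(uG,[G])$ is the
required lift, and the lift of $h^{-1}$ is its inverse.

In (a) we may assume $Dh(z)=\operatorname{diag}(\lambda,\mu)$. Then in the chart
\[
f(u,t)=(uG_1,\,G_2/G_1)=\bigl(\lambda u+O(u^2),\ (\mu/\lambda)t+O(u)\bigr).
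\]
In (b) the curve is a graph $t=\sigma(u)$ with $\sigma(0)=0$, and its image is
$u\mapsto(u,u\sigma(u))$.
\end{proof}

Now let
\[
\varphi(x)=x-\tfrac13\sin x,\qquad \psi(y)=y-\tfrac23\sin y .
\]
These are increasing diffeomorphisms of $\RR$ that commute with translation by
$2\pi$. Their fixed points are the multiples of $\pi$. Every other orbit tends
to an even multiple of $\pi$ in the future and to an odd multiple in the past.
For $r\in\NN$, define an analytic diffeomorphism $h$ of the torus
$\TT=\RR^2/(2\pi r\ZZ)^2$ by
\begin{equation}\label{eq:h}
h(x,y)=\bigl(\varphi(x)+2y,\ \psi(y)\bigr),\qquad
Dh=\begin{bmatrix}\varphi'(x)&2\\0&\psi'(y)\end{bmatrix}.
\end{equation}
The circles $C_l=\{y=l\pi\}$, $l\in\ZZ$, are invariant, and on them
\begin{equation}\label{eq:circle}
h^m(x,l\pi)=\bigl(\varphi^m(x)+2\pi lm,\ l\pi\bigr),\qquad m\in\ZZ .
\end{equation}
Thus the points $(k\pi,l\pi)$, $k\in\ZZ$, have period $r/\gcd(l,r)$, and $Dh$ is
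constant along each of their orbits. The eigenvalue $\varphi'$ has a horizontal
eigenvector, and the remaining data are as follows.
\[
\begin{array}{cc|cc|c|c}
k&l&\varphi'&\psi'&\text{type}&\text{eigenvector of }\psi'\\ \hline
\text{even}&\text{even}&2/3&1/3&\text{sink}&(6,-1)\\
\text{odd}&\text{even}&4/3&1/3&\text{saddle}&(2,-1)\\
\text{even}&\text{odd}&2/3&5/3&\text{saddle}&(2,1)\\
\text{odd}&\text{odd}&4/3&5/3&\text{source}&(6,1)
\end{array}
\]

\begin{proposition}\label{prop:MS}
Let $Z$ be a union of orbits of these sinks, with $p_n$ orbits of period $n$.
Then the lift $f$ of $h$ to the blow-up $M$ of $\TT$ at $Z$ is a positive
Morse--Smale diffeomorphism, and $a_n(f)=-p_n$ for all $n$.
\end{proposition}

\begin{proof}
\emph{Periodic points.} Let $z\in Z$ have period $n$, and apply
Lemma~\ref{lem:blowup}(a) to $h^n$. The horizontal line is a sink in $E_z$, with
eigenvalues $(2/3)^n$ and $2^{-n}$. The line spanned by $(6,-1)$ is a saddle,
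with eigenvalues $3^{-n}$ and $2^n$, and its stable curve crosses $E_z$
transversally. Both points have period $n$. Since $f^n$ acts on $E_z$ by the
linear map $Dh^n(z)$, all other points of $E_z$ lie in the basin of the sink.
Let $P\subset M$ consist of these new sinks and saddles, together with the
points $(k\pi,l\pi)\notin Z$. It is a finite set of hyperbolic periodic points
with positive eigenvalues.

\emph{The non-wandering set.} Put $X=\rho^{-1}(\bigcup_l C_l)$. We claim that
\begin{equation}\label{eq:basin}
\text{every point of $X\setminus P$ lies in the basin of a node.}
\end{equation}
We have just seen this for the circles $E_z$. Any other point of $X\setminus P$
is $(x,l\pi)$ with $x\notin\pi\ZZ$. By \eqref{eq:circle}, it approaches an orbit
of sources in the past if $l$ is odd, and an orbit of sinks of $h$ in the future
if $l$ is even. If that orbit of sinks is blown up, then the point converges in
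$M$ to the orbit of horizontal lines, because it moves along $C_l$. These are
again sinks, so \eqref{eq:basin} holds. Hence the points of $X\setminus P$ are
wandering. So are the points outside $X$, because their $y$-coordinate is
wandering for $\psi$. Thus the non-wandering set is $P$.

\emph{Transversality.} Let $w\in W^u(p)\cap W^s(q)$ with $p,q\in P$. If
$w\in P$, then $w=p=q$, and the intersection is transversal by hyperbolicity. If
$p$ is a source or $q$ is a sink, one of the two manifolds is open. So we may
assume that $w\notin P$ and that $p$ and $q$ are saddles. By \eqref{eq:basin},
the orbit of $w$ lies outside $X$, where we identify $M$ with $\TT$ and $f$ with
$h$. Its $y$-coordinate tends to an odd multiple of $\pi$ in the past and to an
even one in the future. Hence $p$ lies over a circle $C_l$ with $l$ odd, and $q$
over one with $l$ even.

By the table, the local unstable curves at the orbit of $p$ are tangent to
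$(2,1)$. By the table and Lemma~\ref{lem:blowup}(b), the local stable curves at
the orbit of $q$ project to curves tangent to $(2,-1)$ or to $(6,-1)$. Suppose a
vector $v\neq0$ were tangent at $w$ to both $W^u(p)$ and $W^s(q)$. Then
$Dh^m(w)v$ would have positive slope for $m\ll0$ and negative slope for
$m\gg0$. This is impossible, since the matrix in \eqref{eq:h} maps vectors of
positive slope to vectors of positive slope.

\emph{The coefficients.} Each circle $C_l$ carries $r$ nodes and $r$ saddles of
$h$, all of one period, so they cancel in \eqref{eq:count}. Blowing up replaces
an orbit of sinks of period $n$ by an orbit of sinks and an orbit of saddles,
both of period $n$. Hence $a_n(f)=-p_n$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

We begin with the three realizations.

\begin{theorem}\label{thm:realization}
Let $\cA\subset\NN$ be finite and $s=\sum_{n\in\cA}n$. The following
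real-analytic Morse--Smale diffeomorphisms exist, each with $a_n=0$ for
$n\notin\cA$:
\begin{itemize}
\item[(1)] a positive $f\colon N_{s+2}\to N_{s+2}$ with $a_n(f)=-1$ for
$n\in\cA$;
\item[(2)] an orientation-preserving $f_+\colon S_{s+1}\to S_{s+1}$ with
$a_n(f_+)=-2$ for $n\in\cA$;
\item[(3)] if $\cA\subset2\NN$, an orientation-reversing
$f_-\colon S_{s+1}\to S_{s+1}$ with $a_n(f_-)=-2$ for $n\in\cA$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $\cA\neq\emptyset$ and take $r=2\prod_{n\in\cA}n$. For $n\in\cA$ the
number $r/n$ is even, so $(0,\pi r/n)$ is a sink of $h$ of period $n$. Apply
Proposition~\ref{prop:MS} to the union of the orbits of these sinks. The
resulting surface is a torus with $s\geq1$ cross-caps, that is, $N_{s+2}$.

For $\cA=\emptyset$, view the Klein bottle $N_2$ as the quotient of $\RR^2$ by
$(x,y)\mapsto(x+2\pi,y)$ and $(x,y)\mapsto(-x,y+2\pi)$. As $\varphi$ is odd, the
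product map $(\varphi(x),\psi(y))$ descends to $N_2$. It fixes one sink, one
source and two saddles, with the eigenvalues in the table, and every other point
lies in the basin of a node. So it is a positive Morse--Smale diffeomorphism,
and all $a_n$ vanish by \eqref{eq:count}.

(2) and (3) The orientation cover of $N_{s+2}$ is $S_{s+1}$. It consists of the
pairs $(p,o)$, where $o$ is an orientation of the tangent plane at $p$, and it
is oriented by $o$ at $(p,o)$. Its deck transformation is $\tau(p,o)=(p,-o)$.
The map $f$ from (1) has the two lifts
\[
f_+(p,o)=\bigl(f(p),\,Df(p)o\bigr),\qquad f_-=\tau f_+=f_+\tau .
\]
The first preserves orientation and the second reverses it. Both are
Morse--Smale: their non-wandering points lie over those of $f$, and
hyperbolicity and transversality pass to a finite cover.

If $f^m(p)=p$, then $\det Df^m(p)>0$ because $f$ is positive. So $f_+^m$ fixes
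both points over $p$, while $f_-^m=\tau^mf_+^m$ fixes both for even $m$ and
neither for odd $m$. By \eqref{eq:LH},
\begin{equation}\label{eq:cover}
L(f_+^m)=2L(f^m),\qquad L(f_-^m)=\bigl(1+(-1)^m\bigr)L(f^m).
\end{equation}
The first equality gives (2). If $\cA\subset2\NN$, then $L(f^m)=0$ for odd $m$
by \eqref{eq:expansion}. Hence $L(f_-^m)=2L(f^m)$ for all $m$, which gives (3).
\end{proof}

It remains to exclude odd algebraic periods when the orientation is reversed.

\begin{theorem}[cf.\ \cite{BF}, {\cite[Theorem 3.2]{GMMM}}]\label{thm:odd}
If $f$ is an orientation-reversing Morse--Smale diffeomorphism of $S_g$, then
$\cAP(f)\subset2\NN$.
\end{theorem}

\begin{proof}
Let $A$ be the matrix of $f$ on $H_1(S_g;\ZZ)$, so that
$L(f^m)=1-\tr A^m+(-1)^m$. By \eqref{eq:LH}, $|L(f^m)|$ is at most the number of
periodic points, so the sequence $(\tr A^m)_{m\ge0}$ is bounded. Therefore the
function
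\[
\sum_{m\geq0}(\tr A^m)\,t^m=\sum_{\lambda}\frac1{1-\lambda t},
\]
where $\lambda$ runs over the eigenvalues of $A$ with multiplicity, has no pole
in the disc $|t|<1$. Thus all $|\lambda|\leq1$, and $\det A=\pm1$ forces
$|\lambda|=1$. It follows that $\tr A^{-m}=\overline{\tr A^m}=\tr A^m$.

For odd $m$, the map $f^m$ changes the sign of the intersection form. If $J$ is
the matrix of this form, then $(A^m)^TJA^m=-J$. Hence
$A^{-m}=-J^{-1}(A^m)^TJ$ and $\tr A^{-m}=-\tr A^m$. We conclude that
$L(f^m)=-\tr A^m=0$ for all odd $m$. By \eqref{eq:expansion} and induction,
$a_n(f)=0$ for all odd $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorems \ref{thm:realization} and \ref{thm:odd}.
\end{proof}

\section{Final discussion and applications}\label{sec:final}

The genus can sometimes be lowered by starting from a sphere instead of a torus.
This requires a cut-off function, so the examples below are only $C^\infty$.

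\begin{proposition}\label{prop:sphere}
Let $g=\sum_n np_n\geq1$ be a finite sum with integers $p_n\geq0$. Then $N_g$
has a positive Morse--Smale diffeomorphism $f$ with $a_1(f)=2-p_1$ and
$a_n(f)=-p_n$ for $n\geq2$.
\end{proposition}

\begin{proof}
Choose $r\geq g$ divisible by $2n$ whenever $p_n>0$, and let
$I=[-\pi,(r+1)\pi]$. Both ends of $I$ are repelling fixed points of $\psi$. So
there is an increasing $C^\infty$ diffeomorphism $\psi_1$ of $\RR$ which equals
$\psi$ near $I$, has no fixed point outside $I$, and equals $y\pm1$ near
$\pm\infty$. Let $\eta\colon\RR\to[0,1]$ be smooth, compactly supported and
equal to $1$ near $I$. The diffeomorphism
\[
(x,y)\mapsto\bigl(x+\eta(y)(2y-\tfrac13\sin x),\ \psi_1(y)\bigr)
\]
of the cylinder $(\RR/2\pi r\ZZ)\times\RR$ is given by \eqref{eq:h} near the
invariant band $B=\{y\in I\}$. In the coordinate $\zeta=e^{(y+ix)/r}$ it is
multiplication by $e^{-1/r}$ near $0$ and by $e^{1/r}$ near $\infty$. Hence it
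extends to the Riemann sphere. The two poles are fixed sinks with positive
eigenvalues, and their basins cover the complement of $B$.

If $p_n>0$, the circle $C_{r/n}\subset B$ carries $r/n\geq p_n$ orbits of sinks
of period $n$. Blowing up $p_n$ of them, for every $n$, gives $N_g$. Add the
poles to $P$ and the complement of $B$ to $X$. Then \eqref{eq:basin} still
holds, and the proof of Proposition~\ref{prop:MS} applies, except that the poles
add $2$ to $a_1$.
\end{proof}

The construction of $f_\pm$ and formula \eqref{eq:cover} apply to these maps as
well, since only positivity was used.

\begin{corollary}\label{cor:genus}
Let $\cA$ and $s$ be as in Theorem~\ref{thm:main}. If $1\in\cA$, the surfaces
$S_{s+1}$ and $N_{s+2}$ can be replaced by $S_{s-1}$ and $N_{\max(s-1,1)}$. If
$2\in\cA\subset2\NN$, the orientation-reversing diffeomorphism can be taken on
$S_{s-2}$.
\end{corollary}

\begin{proof}
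In Proposition~\ref{prop:sphere}, let all unspecified $p_n$ be zero. If
$1\in\cA$, take $p_n=1$ for $n\in\cA$. Then $f$ realizes $\cA$ on $N_s$, and
$f_+$ realizes it on $S_{s-1}$. If also $\cA\ne\{1\}$, changing $p_1$ to $0$
realizes $\cA$ on $N_{s-1}$. If $2\in\cA\subset2\NN$, take $p_1=1$ and $p_n=1$
for $n\in\cA\setminus\{2\}$. Then $f_-$ acts on $S_{s-2}$, and by
\eqref{eq:cover} its non-zero coefficients are $a_2=1$ and $a_n=-2$ for
$n\in\cA\setminus\{2\}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} and Corollary~\ref{cor:genus} give the same genera as
\cite[Theorem 3.1]{GMMM} in the orientation-preserving and non-orientable cases,
and genera that are no larger in the orientation-reversing case. In the last
case with $2\notin\cA$, the value printed in the arXiv version of \cite{GMMM}
cannot always be attained. For $\cA=\{4\}$ it is $g=10$. By Shub's theorem, some
iteration would then have Lefschetz number $2-2g=-18$, whereas
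\eqref{eq:expansion} makes every Lefschetz number divisible by $4$.
\end{remark}

Finally, let $\mathrm P(g)$ be the number of partitions of $g$. In
\cite[Theorem 4.7]{GMMM} it is shown to be a lower bound for both of the
following counts.

\begin{corollary}
The number of conjugacy classes of mapping classes that contain a Morse--Smale
diffeomorphism is at least $\mathrm P(g)$ for $N_g$, and at least
$\mathrm P(g+1)$ for $S_g$.
\end{corollary}

\begin{proof}
The sequence $(a_n)$ is invariant under homotopy and conjugacy. Distinct
partitions of $g$ give distinct sequences $(a_n(f))$ on $N_g$ in
Proposition~\ref{prop:sphere}. Distinct partitions of $g+1$ give distinct
sequences $(a_n(f_+))=(2a_n(f))$ on $S_g$.
\end{proof}

\end{document}
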